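\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BM}{\mathcal{BM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aco}{absconv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Equilateral sets in the Banach--Mazur compactum at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $n\ge2$ and every $0<\eps\le cn$ the $n$-dimensional Banach--Mazur compactum contains a $(1+\eps)$-equilateral set of cardinality at least $\exp\big(n^2(1+c/\eps)^{(n-1)/2}\big)$, where $c>0$ is an absolute constant. The range of distances is optimal up to the value of $c$. Moreover, every metric space with $k$ points and diameter $\Delta$ embeds isometrically into the compactum once $n\ge Ce^{\Delta}\log k$. For $\eps\le1$ our bound is optimal up to the value of $c$, uniformly in $n$. For distances up to a small power of $n$, equilateral sets attain the doubly exponential growth rate of separated sets, after multiplying the distance by a constant.
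\end{abstract}

\maketitle

\section{Introduction}

The \emph{Banach--Mazur distance} of two origin-symmetric convex bodies $K,L\subseteq\R^n$ is
\[d_{BM}(K,L)=\min_T\|T\|_{K\to L}\,\|T^{-1}\|_{L\to K},\]
where $T$ runs over the invertible linear operators and $\|T\|_{K\to L}$ is the least $r$ with $T(K)\subseteq rL$. After identifying linearly equivalent bodies, $\log d_{BM}$ becomes the metric of a compact space $\BM_n$, the \emph{Banach--Mazur compactum}. John's theorem gives $d_{BM}\le n$, and Gluskin \cite{gluskin} showed that distances of order $n$ occur.

A subset of $\BM_n$ is \emph{$d$-separated} if $d_{BM}\ge d$ for all pairs of its distinct elements, and \emph{$d$-equilateral} if $d_{BM}=d$ for all such pairs. Let $\sep(n,d)$ and $\eq(n,d)$ be the largest cardinalities of such sets. Separated sets have been counted in two regimes. For fixed $n$ and $\eps\to0$, Bronstein \cite{bronstein} proved that $\log\sep(n,1+\eps)$ has order $\eps^{-(n-1)/2}$. For fixed $d>1$ and $n\to\infty$, Pisier \cite{pisier} proved that $\log\log\sep(n,d)$ has order $n$.

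Equilateral sets are harder to produce, since all their distances must be computed exactly. Kobos and Swanepoel \cite{ks} showed that $\eq(2,d)$ is at least exponential in $N$ when $d=\cos^{-2}\frac{\pi}{4N}$ and $N$ is large, which is Bronstein's order for $n=2$. They asked about higher dimensions, about intervals of distances, and about embeddings of arbitrary finite metric spaces. Grundbacher and Kobos \cite{gk} transferred the planar sets to all dimensions. The transfer preserves both the cardinality and the distance, so the distance still tends to $1$ as the sets grow.

Our main result covers all dimensions and all distances up to the order of the diameter, with a constant that depends on neither.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$, $0<\eps\le cn$, $d=1+\eps$ and
\[k=\Big\lceil\Big(1+\frac c\eps\Big)^{\frac{n-1}2}\Big\rceil.\]
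\begin{enumerate}
\item[(a)] The compactum $\BM_n$ contains a $d$-equilateral set of cardinality at least $\exp(n^2k)$.
\item[(b)] The cube $[0,\log d]^k$ with the maximum metric embeds isometrically into $\BM_n$.
\end{enumerate}
\end{theorem}

The case $n=2$ gives the order obtained in \cite{ks} at every small distance. For fixed $d$, the theorem provides doubly exponentially many equidistant bodies, which strengthens the lower bound of Pisier. At the end of the range it provides $\exp(n^2)$ bodies at mutual distance exactly $1+cn$, which strengthens the theorem of Gluskin.

Every metric space with $k$ points and diameter at most $\log d$ embeds into the cube in (b), by listing the distances to its points. This answers the three questions of \cite{ks}. No rescaling is needed in high dimensions: \emph{a metric space with $k\ge2$ points and diameter $\Delta$ embeds isometrically into $\BM_n$ for all $n\ge Ce^\Delta\log k$}. The condition $n\ge e^\Delta$ is necessary.

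The second result compares these equilateral sets with separated sets.

\begin{theorem}\label{opt}
There is an absolute constant $C$ such that the following hold for $n\ge2$.
\begin{enumerate}
\item[(a)] If $0<\eps\le1$, then $\log\sep(n,1+\eps)\le(C/\eps)^{(n-1)/2}$.
\item[(b)] If $2\le d\le n$, then $\log\sep(n,d)\le\exp\big(C\frac nd\log d\big)$.
\item[(c)] If $n\ge C$ and $1<d\le n^{1/200}$, then
\[\log\sep(n,1000d)\le\big(\log\eq(n,d)\big)^{1+Cn^{-1/200}}.\]
\end{enumerate}
\end{theorem}

Part (a) is Bronstein's bound with an absolute constant, and we derive it from a covering theorem of Arya, da Fonseca and Mount \cite{afm}. Part (b) is a routine consequence of a theorem of Barvinok \cite{barvinok}. Thus Theorem \ref{main} is optimal up to the value of $c$ when $\eps\le1$, while for $2\le d\le cn$ we have
\begin{equation}\label{gap}
c'\Big(\frac nd+\log n\Big)\le\log\log\eq(n,d)\le\log\log\sep(n,d)\le C\,\frac nd\log d.
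\end{equation}
We do not know how to remove the factor $\log d$. Part (c) shows, by a separate construction, that for $d\le n^{1/200}$ it does not reflect a difference between equilateral and separated sets.

Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{opt} in Section \ref{secopt}. As in \cite{ks}, we arrange for the identity to be an optimal operator. For large distances we take a random polytope of Gluskin's type and dilate some of its vertices. Such polytopes are known to admit few operators of small norm \cite{gluskin2,szarek,mt}, but those estimates lose constant factors. The new point is an inequality with no loss: an operator that maps many vertices into the interior has its median eigenvalue inside the unit disc. This cannot happen to both $T$ and $T^{-1}$. For small distances we attach spikes to the Euclidean ball, as in the classical entropy bounds, and place them along orthonormal bases. The determinant then plays the role of the median eigenvalue.

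Throughout, $\|\cdot\|$ is the Euclidean norm or its operator norm, $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm, $\B$ is the Euclidean unit ball, and $\|\cdot\|_K$ is the norm with unit ball $K$. We write $\aco V=\conv(V\cup-V)$ and $[M]=\{1,\dots,M\}$. Singular values $s_i(A)$ and eigenvalues $\lambda_i(A)$ are listed with multiplicity, by decreasing modulus. The letter $C$ denotes absolute constants that may change from line to line.

\section{Proof of the main result}\label{secmain}

We use two standard facts. The first is Maurey's empirical method \cite{maurey}.
\begin{enumerate}
\item[(M)] If $\|v_1\|,\dots,\|v_m\|\le R$, then each point of $\aco\{v_i\}$ is within $R/\sqrt s$ of an \emph{$s$-average}, that is, the mean of $s$ vectors from $\{\pm v_i\}$ with repetitions allowed. There are at most $\min\{(2m)^s,\binom{2m+s}{s}\}$ such averages.
\item[(G)] A loopless directed graph with out-degrees at most $s$ has an independent set containing at least a fraction $1/(2s+1)$ of its vertices.
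\end{enumerate}

Call a family of bodies $K_h$, $h\in[0,\delta]^{2k}$, \emph{exact} if
\begin{equation}\label{exact}
\max_i(g_i-h_i)=\max_i(h_i-g_i)=\Delta\quad\Longrightarrow\quad d_{BM}(K_g,K_h)=e^{2\Delta}.
\end{equation}
An exact family gives an isometric embedding of $[0,2\delta]^k$ into $\BM_n$: send $a$ to $K_h$, where $h_i=a_i/2$ and $h_{k+i}=\delta-a_i/2$ for $i\le k$.

\subsection{Large distances}

Put $\nu=\lceil n/2\rceil$. Since $n+1-\nu\ge\nu$, every invertible $T$ satisfies
\begin{equation}\label{median}
|\lambda_\nu(T)|\,|\lambda_\nu(T^{-1})|=\frac{|\lambda_\nu(T)|}{|\lambda_{n+1-\nu}(T)|}\ge1.
\end{equation}
We begin with a lemma on Gaussian vectors.

\begin{lemma}\label{gauss}
There is an absolute constant $C_1\ge1$ with the following property. Let $p\ge4n$, let $\mathcal Z\subseteq\R^n$ have at most $e^n$ points, and let $y_1,\dots,y_p$ be independent $N(0,I/n)$ vectors. Outside an event of probability at most $e^{-np}$, if all $\|y_j\|\le2$, then the following hold for every $\xi>0$.
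\begin{enumerate}
\item[(i)] If an operator $A$ satisfies $\dist(Ay_j,\mathcal Z)\le\xi$ for all $j$, then $s_1(A)\cdots s_\nu(A)\le(C_1\xi)^\nu$.
\item[(ii)] If an orthogonal projection $Q$ of rank $\nu$ satisfies $\dist(Qy_j,Q\mathcal Z)\le\xi$ for all $j$, then $\xi\ge1/C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be an $N(0,I/p)$ vector in $\R^p$ and let $F$ be an affine subspace of dimension at most $2n\le p/2$. Bounding the density of the projection of $g$ along $F$ gives $\mathbb P(\dist(g,F)\le t)\le(3t)^{p/2}$. Hence $\mathbb E\dist(g,F)^{-p/4}\le2\cdot3^{p/4}\le e^p$. Now take at most $n$ independent copies $g_i$ of $g$, and subspaces $F_i$ as above, each determined by the preceding copies. With $b=e^{-20}$, successive conditioning and Markov's inequality give
\begin{equation}\label{small}
\mathbb P\Big(\prod_i\dist(g_i,F_i)\le b^n\Big)\le e^{-4np}.
\end{equation}

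For a matrix $X$ put $\vol X=\sqrt{\det XX^T}$. This is the product of the distances of the rows from the spans of the preceding rows. Let $G$ be the $n\times p$ matrix with columns $\sqrt{n/p}\,y_j$, so that its rows are independent copies of $g$. Consider the at most $e^{2np}$ matrices $Z$ of the same size with columns in $\sqrt{n/p}\,(\mathcal Z\cup\{0\})$. For each of them fix a singular value decomposition $Z=\sum_{i\le n}\sigma_iu_iv_i^T$, and let $V$ have rows $v_1,\dots,v_n$. By \eqref{small}, outside an event of probability at most $(2^n+1)e^{-2np}\le e^{-np}$, every $Z$ satisfies
\begin{equation}\label{vols}
\vol\begin{pmatrix}V\\G\end{pmatrix}\ge b^n,\qquad \vol(G-Z)\ge b^n\vol(G-Z)_{\omega}\quad\text{for all }|\omega|=n-\nu.
\end{equation}
Here the subscript selects the rows in $\omega\subseteq[n]$. The sum of $\vol(G-Z)_\omega^2$ over $\omega$ is the elementary symmetric function of degree $n-\nu$ in the squared singular values of $G-Z$. In particular it is at least the product of the $n-\nu$ largest of them. Thus
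\begin{equation}\label{bottom}
s_{n-\nu+1}(G-Z)\cdots s_n(G-Z)\ge(b/2)^n.
\end{equation}

In (ii), some $Z$ satisfies $\|Q(G-Z)\|_{HS}^2\le n\xi^2$. The squares of the $\nu$ smallest singular values of $G-Z$ then sum to at most $2\nu\xi^2$, so their product in \eqref{bottom} is at most $(\sqrt2\xi)^\nu$. Hence $\xi\ge b^2/6$.

In (i), we have $AG=Z+H$ for some $Z$ and some $H$ with $\|H\|_{HS}^2\le n\xi^2$. Let $\Pi$ be the projection of $\R^p$ onto the orthogonal complement of the row space of $G$. Put $\pi_i=\|\Pi v_i\|\le1$ and $h_i=H^Tu_i$. Since $\|G\|_{HS}^2\le4n$, we have $\vol G\le2^n$, and the first inequality in \eqref{vols} gives $\prod\pi_i\ge(b/2)^n$. The vector $(AG)^Tu_i=\sigma_iv_i+h_i$ lies in the row space of $G$. Therefore $\sigma_i\pi_i\le\|h_i\|$ and $\|(AG)^Tu_i\|\le2\|h_i\|/\pi_i$. Hadamard's inequality in the basis $(u_i)$ and the inequality of means give
\[\det\big(\xi^2I+AG(AG)^T\big)\le\prod_{i=1}^n\frac{\xi^2+4\|h_i\|^2}{\pi_i^2}\le(5\xi^2)^n(2/b)^{2n}.\]
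Consequently $s_1(AG)\cdots s_\nu(AG)\le\xi^\nu(5/b)^n$. By passing to $\nu$-th exterior powers, this product is at least $s_1(A)\cdots s_\nu(A)$ times the product of the $\nu$ smallest singular values of $G$. Now \eqref{bottom} with $Z=0$ proves (i) with $C_1=100/b^4$.
\end{proof}

Fix $\eta=1/(6C_1)$. Let $x_1,\dots,x_M$ be independent $N(0,I/n)$ vectors. The event $\Omega$ that all of them have norm at most $2$ has probability at least $1-Me^{-n/2}$. For $r\ge1$ and $Y\subseteq[M]$ put
\[K_Y=\aco\big(\{x_i:i\in[M]\}\cup\{rx_i:i\in Y\}\big).\]
The next lemma is the key step.

\begin{lemma}\label{key}
There are absolute constants $\gamma\in(0,\frac14)$, $L\ge1$ and $n_0$ with the following property. Let $n\ge n_0$ and $M\le e^{\gamma n}$. Let $J,Y\subseteq[M]$ be disjoint and non-empty, with $|J|\ge Ln$ and
\begin{equation}\label{entropy}
\binom{2|Y|+s}{s}\le e^{n/2},\qquad\text{where } s=\lceil4r^2/\eta^2\rceil.
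\end{equation}
Then on $\Omega$, outside an event of probability at most $e^{-\gamma n|J|}$, every operator $T$ satisfies
\[\max_{j\in J}\|Tx_j\|_{K_Y}\ge|\lambda_\nu(T)|.\]
\end{lemma}

\begin{proof}
Let $s_0=\lceil4/\eta^2\rceil$. For $D\subseteq J$ put
\[V_D=\aco\{x_i:i\notin D\}+\aco\{rx_i:i\in Y\}.\]
Let $\mathcal Z_D$ be the set of sums of an $s_0$-average of the first family and an $s$-average of the second. This set is independent of $(x_j)_{j\in D}$. It has at most $(2M)^{s_0}e^{n/2}\le e^n$ points if $\gamma$ is small and $n_0$ is large. On $\Omega$ we have $V_D\subseteq\mathcal Z_D+2\eta\B$ by (M).

Let $\kappa>0$ be an absolute constant, chosen below, and take $L=4/\kappa$. We apply Lemma \ref{gauss} to $(x_j)_{j\in D}$ and $\mathcal Z_D$ for all $D\subseteq J$ with $|D|\ge\kappa|J|$. The exceptional events have total probability at most $2^{|J|}e^{-\kappa n|J|}\le e^{-\gamma n|J|}$, again for small $\gamma$ and large $n_0$. From now on we work on $\Omega$, outside these events. By homogeneity it is enough to assume $\|Tx_j\|_{K_Y}<1$ for all $j\in J$ and prove $|\lambda_\nu(T)|<1$.

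Write $Tx_j$ as a combination of the generators of $K_Y$ whose coefficients have absolute sum less than $1$, and let $a_j$ be the coefficient of $x_j$. Replacing $T$ by $-T$ if necessary, we may assume $a_j\ge0$ for at least half of the $j\in J$. For these $j$, put $t_j=1-a_j\in(0,1]$. With $S=I-T$ we obtain
\[Sx_j=t_j(x_j-w_j),\qquad w_j\in\aco\{x_i:i\ne j\}+\aco\{rx_i:i\in Y\}.\]
Approximate the first summand of $w_j$ within $\eta$ by an $s_0$-average, and draw arcs from $j$ to the indices used in it. By (G) there is a set $J_0$ of at least $|J|/(4s_0+2)$ of these indices $j$ that spans no arc. So $w_j\in V_{J_0}+\eta\B$ for $j\in J_0$. The set $V_{J_0}$ is symmetric and convex, and it lies in $V_D$ whenever $D\subseteq J_0$. Hence
\begin{equation}\label{near}
\dist(tw_j,\mathcal Z_D)\le3\eta\qquad\text{for } j\in D\subseteq J_0,\ |t|\le1.
\end{equation}

We next show that many of the $t_j$ are comparable. Order $J_0$ by increasing $t_j$ and cut it into three consecutive parts $D_1,D_2,D_3$, each of size at least $|J_0|/4$. Put $\alpha=\max_{D_1}t_j$ and $\beta=\min_{D_3}t_j$. For $j\in D_1$, \eqref{near} gives $\dist(\alpha^{-1}Sx_j,\mathcal Z_{D_1})\le2+3\eta\le3$. So $s_\nu(S)\le3C_1\alpha$ by Lemma \ref{gauss}(i). Since $n-\nu+1\ge\nu$, there is an orthogonal projection $Q$ of rank $\nu$ with $\|QS\|\le3C_1\alpha$. For $j\in D_3$ we then have $\|Q(x_j-w_j)\|\le6C_1\alpha/\beta$. Lemma \ref{gauss}(ii) and \eqref{near} yield
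\[6C_1\alpha/\beta+3\eta\ge1/C_1,\qquad\text{that is,}\qquad\beta\le12C_1^2\alpha.\]

All $t_j$ with $j\in D_2$ lie in $[\alpha,\beta]$. By the pigeonhole principle there are $\tau\in(0,1]$ and $D\subseteq D_2$ such that $1-\eta\le t_j/\tau\le1$ on $D$ and $|D|\ge\kappa|J|$. Here $\kappa$ can be chosen in advance in terms of $C_1$ alone, and so that also $|D_1|,|D_3|\ge\kappa|J|$.

Put $A=I-S/\tau$. For $j\in D$, the vector
\[Ax_j=(1-t_j/\tau)x_j+(t_j/\tau)w_j\]
is within $5\eta$ of $\mathcal Z_D$. Weyl's inequality and Lemma \ref{gauss}(i) give
\[|\lambda_\nu(A)|^\nu\le s_1(A)\cdots s_\nu(A)\le(5/6)^\nu<1.\]
So fewer than $\nu$ eigenvalues of $A$ lie outside the open unit disc. The same holds for $T=(1-\tau)I+\tau A$, because $0<\tau\le1$.
\end{proof}

\begin{proposition}\label{large}
There is an absolute constant $c_2>0$ such that, for $1<d\le c_2n$, both conclusions of Theorem \ref{main} hold with $k=\lceil\exp(c_2n/d)\rceil$.
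\end{proposition}

\begin{proof}
Let $r=\sqrt d$. Fix an even integer $L'\ge\max\{2L,8/\gamma\}$ and put $m=L'nk$. Since $n>1/c_2$, choosing $c_2$ small ensures that $n$ is as large as we need and that $8m\le e^{\gamma n/2}$. Also $s\le5d/\eta^2\le5c_2n/\eta^2\le m$, so
\[\log\binom{2m+s}{s}\le s\log\frac{3em}{s}\le s\log\frac{3eL'n}{s}+s+\frac{5c_2n}{\eta^2}\le\frac n2\]
for small $c_2$. Thus \eqref{entropy} holds whenever $|Y|\le m$.

(a) Take $M=\lfloor e^{\gamma n}\rfloor$. A random $m$-subset of $[M]$ shares at least $m/2$ elements with a given $m$-subset with probability at most $(4m/M)^{m/2}\le e^{-\gamma nm/4}$. So we can greedily choose a family of $F=\lceil e^{\gamma nm/8}\rceil\ge\exp(n^2k)$ such subsets with $|X\setminus Y|>m/2$ for distinct members $X,Y$. Since $F^2e^{-\gamma nm/2}+Me^{-n/2}<1$, there is an outcome for which the conclusion of Lemma \ref{key} holds with $J=X\setminus Y$ for all these pairs.

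For $j\in X$ we have $rx_j\in K_X$. Therefore $\|T\|_{K_X\to K_Y}\ge r|\lambda_\nu(T)|$, and likewise $\|T^{-1}\|_{K_Y\to K_X}\ge r|\lambda_\nu(T^{-1})|$. By \eqref{median}, $d_{BM}(K_X,K_Y)\ge r^2$. Equality follows from $K_X\subseteq rK_Y$ and $K_Y\subseteq rK_X$.

(b) Take $M=m$ and split $[M]$ into equal blocks $J_1,\dots,J_{2k}$. With positive probability the conclusion of Lemma \ref{key} holds for all the pairs $J_i$, $Y_i=[M]\setminus J_i$. For $h\in[0,\log r]^{2k}$ put
\[K_h=\aco\{e^{h_i}x_j: i\in[2k],\ j\in J_i\}.\]
Then $e^{-h_i}K_h\subseteq K_{Y_i}$, and hence $\|T\|_{K_g\to K_h}\ge e^{g_i-h_i}|\lambda_\nu(T)|$ for each $i$. Together with \eqref{median}, this gives the lower bound in \eqref{exact}. The identity gives the upper bound.
\end{proof}

\subsection{Small distances}

For unit vectors put $\|x-y\|_\pm=\min\{\|x-y\|,\|x+y\|\}$. In this subsection, distances and separation on the sphere refer to this quantity. For $0<\theta\le1$, the set $D(x,\theta)=\{y:\|x-y\|_\pm<\theta\}$ has normalized measure between $(\theta/2)^{n-1}$ and $\theta^{n-1}$, by the standard estimates for caps. We first construct a set of directions with no approximate symmetries.

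\begin{lemma}\label{rigid}
There is an absolute constant $\theta_0>0$ such that the following holds for $n\ge2$, $0<\theta\le\theta_0$ and $\ell\le(128\theta)^{1-n}$. There is a $\theta$-separated set $\Sigma$ of unit vectors which contains $\ell$ disjoint orthonormal bases, and such that every orthogonal $U$ moving each point of $\Sigma$ to within $\theta/100$ of $\Sigma$ satisfies $\|U-I\|\le\theta/4$ or $\|U+I\|\le\theta/4$.
\end{lemma}

\begin{proof}
Choose the bases one at a time. A random orthonormal basis comes closer than $\theta$ to a previously chosen vector with probability at most $n^2\ell\theta^{n-1}<1$, so the union $\Sigma_0$ can be made $\theta$-separated. Extend it to a maximal $\theta$-separated set $\Gamma$, and put $N_0=(16\theta)^{1-n}$. Then $|\Sigma_0|\le N_0/4$. Each set $D(y,1/4)$ contains at least $N_0$ points of $\Gamma$, because their $\theta$-neighbourhoods cover $D(y,1/8)$. Form $\Sigma$ by adding to $\Sigma_0$ each other point of $\Gamma$ independently with probability $1/2$.

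Fix an orthogonal $V$ with $\|V-I\|,\|V+I\|\ge\theta/5$. Let $v,v'$ be unit vectors at which these two norms are attained, with $\ip v{v'}\ge0$, and let $y$ be their unit bisector. Each $x\in D(y,1/4)$ has $|\ip xv|,|\ip x{v'}|>0.45$, and hence $\|Vx-x\|_\pm>\theta/50$. For $x\in\Gamma\cap D(y,1/4)$, let $\pi(x)$ be the point of $\Gamma$ within $\theta/50$ of $Vx$, if there is one. This partial map is injective and has no fixed point.

Discard the at most $N_0/4$ points with $\pi(x)\in\Sigma_0$. Each of the sets $\{x,\pi(x)\}$ meets at most two others, so at least $N_0/4$ of the remaining ones are pairwise disjoint. For these, the events that $x\in\Sigma$ and $\pi(x)$ is not a point of $\Sigma$ are independent, and each has probability at least $1/4$. So $V$ moves all of $\Sigma$ to within $\theta/50$ of $\Sigma$ with probability at most $(3/4)^{N_0/4}$.

The orthogonal group has a $(\theta/100)$-net with at most $(300/\theta)^{n^2}$ elements. If $\theta_0$ is small, then $(300/\theta)^{n^2}(3/4)^{N_0/4}<1$ for all $n\ge2$. Choose $\Sigma$ so that the above event fails for all such $V$ in the net. For $U$ as in the statement, a nearest element of the net is then within $\theta/5$ of $I$ or $-I$.
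\end{proof}

\begin{proposition}\label{smallprop}
There are absolute constants $c_1,\eps_0>0$ such that $[0,\log(1+\eps)]^k$ embeds isometrically into $\BM_n$ whenever $n\ge2$, $0<\eps\le\eps_0$ and $2k\le(c_1/\eps)^{(n-1)/2}$.
\end{proposition}

\begin{proof}
Put $\delta=\frac12\log(1+\eps)$, $\alpha=\sqrt{8\delta}$ and $\theta=200\alpha$. With $c_1=51200^{-2}$, Lemma \ref{rigid} gives a set $\Sigma$ containing bases $\Sigma_1,\dots,\Sigma_{2k}$. For $h\in[0,\delta]^{2k}$ let $R_h(x)=e^{3\delta+h_i}$ on $\Sigma_i$ and $R_h(x)=e^{3\delta}$ on the rest of $\Sigma$. Define
\[K_h=\aco\big(\B\cup\{R_h(x)x:x\in\Sigma\}\big),\qquad\text{so that}\quad\B\subseteq K_h\subseteq e^{4\delta}\B.\]
Call a unit vector \emph{free} if its distance from $\Sigma$ is at least $\alpha$. Every unit vector is within $2\alpha$ of a free one, since all points at distance exactly $\alpha$ from a point of $\Sigma$ are free. As $e^{4\delta}(1-\alpha^2/2)\le1$, evaluating the support function of $K_h$ at a unit vector $u$ gives
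\begin{equation}\label{gauge}
\begin{aligned}
\|u\|_{K_h}&\ge1&&\text{if $u$ is free},\\
\|u\|_{K_h}&\ge1/R_h(x)&&\text{if $x\in\Sigma$ and }\|u-x\|_\pm\le\theta/2.
\end{aligned}
\end{equation}

We verify \eqref{exact}. The identity gives the upper bound. Suppose that some $T$ satisfies
\begin{equation}\label{contra}
\|T\|_{K_g\to K_h}\|T^{-1}\|_{K_h\to K_g}<e^{2\Delta}\le e^{2\delta}.
\end{equation}
Then $s_1(T)/s_n(T)\le e^{10\delta}$. Choose a free $u$ within $2\alpha$ of a right singular vector belonging to $s_n(T)$. For small $\eps_0$,
\[\|Tu\|^2\le s_n(T)^2\big(1+4\alpha^2(e^{20\delta}-1)\big)\le e^{2\delta}s_n(T)^2.\]
By \eqref{gauge}, $\|T^{-1}\|_{K_h\to K_g}\ge e^{-\delta}/s_n(T)$. If $Tx/\|Tx\|$ were free for some $x\in\Sigma$, we would also have $\|T\|_{K_g\to K_h}\ge e^{3\delta}s_n(T)$, contrary to \eqref{contra}. So all these directions are within $\alpha$ of $\Sigma$.

Take the polar decomposition $T=UP$. Both $P$ and $P^{-1}$ change directions by at most $20\delta\le\alpha$. Thus $U$ moves $\Sigma$ to within $2\alpha=\theta/100$ of $\Sigma$, and so $U$ is within $\theta/4$ of $I$ or $-I$. It follows that the directions of $Tx$ and $T^{-1}x$ are within $\theta/2$ of $x$ for each $x\in\Sigma$. Now \eqref{gauge} and Hadamard's inequality give, for all $i$,
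\[\|T\|_{K_g\to K_h}\ge e^{g_i-h_i}\max_{x\in\Sigma_i}\|Tx\|\ge e^{g_i-h_i}|\det T|^{1/n}.\]
In the same way $\|T^{-1}\|_{K_h\to K_g}\ge e^{h_j-g_j}|\det T|^{-1/n}$ for all $j$. Maximizing over $i$ and $j$ contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eps_1=\min\{\eps_0,c_1/2048\}$ and $c=\min\{\eps_1,c_2/(1+1/\eps_1)\}$. If $\eps\le\eps_1$, then $8n^2\le32^{n-1}$ gives
\[4n^2k\le\big(1024(\eps+c)/\eps\big)^{(n-1)/2}\le(c_1/\eps)^{(n-1)/2}.\]
By Proposition \ref{smallprop}, the cube of dimension $2n^2k$ and side $\log d$ embeds into $\BM_n$. This proves (b), and the vertices of this cube prove (a).

If $\eps>\eps_1$, then $d\le(1+1/\eps_1)\eps\le c_2n$ and $(1+c/\eps)^{(n-1)/2}\le e^{cn/\eps}\le e^{c_2n/d}$. So Proposition \ref{large} applies.
\end{proof}

\section{Optimality of the construction}\label{secopt}

By John's theorem, every point of $\BM_n$ is represented in the family $\mathcal K$ of symmetric convex bodies with $\B\subseteq K\subseteq\sqrt n\B$. Say that a subfamily has \emph{width} $\tau$ if $K\subseteq\tau L$ for any two of its members. All distances in such a subfamily are at most $\tau^2$.

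\begin{lemma}\label{round}
Suppose that each $K\in\mathcal K$ contains $m$ points whose absolutely convex hull $P$ satisfies $K\subseteq\tau P$. Then $\mathcal K$ splits into at most $(9\tau\sqrt n)^{nm}$ classes of width $5\tau/3$.
\end{lemma}

\begin{proof}
Round the $m$ points to a fixed $1/(4\tau)$-net of $\sqrt n\B$, and classify the bodies by the result. The rounded polytope $P'$ satisfies $P'\subseteq\frac54K$ and $K\subseteq\tau P'+\frac14K$. The latter gives $K\subseteq\frac43\tau P'$.
\end{proof}

We use the following three results. They hold for every symmetric convex body $K\subseteq\R^n$.
\begin{enumerate}
\item[(B)] \cite[Theorem 1.1]{barvinok} If $q\ge1$ is an integer and $\tau^q\ge6\binom{n+q}{q}^{1/2}$, there is a symmetric polytope $P$ with at most $8\binom{n+q}q$ vertices such that $P\subseteq K\subseteq\tau P$.
\item[(A)] \cite{afm} For $0<\eps\le1$, the body $K$ is covered by at most $C^n\eps^{-(n-1)/2}$ sets $y_i+Q_i$, where the $Q_i$ are origin-symmetric convex bodies and $y_i+2Q_i\subseteq(1+\eps)K$.
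\item[(P)] \cite[Chapter 7]{pisierbook} After a linear transformation, both $K$ and its polar $K^\circ$ are covered by $\exp(Cn/t)$ translates of $t\B$, for every $t\ge1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{opt}(a) and (b)]
By (B), Lemma \ref{round} applies with $\tau=6\sqrt{e(1+n/q)}$ and $m\le8(e(1+n/q))^q$. Distances within a class are then less than $300(1+n/q)$. For $600\le d\le n$, the choice $q=\lceil600n/d\rceil$ proves (b), since $m\le8d^q$ and $\log n\le C\frac nd\log d$. For $d<600$, (b) will follow from (a).

The choice $q=n$ splits $\mathcal K$ into $\exp(C^n)$ classes of width $e^4$. We claim that for $\delta\le4$, each class of width $e^\delta$ splits into at most $\exp((C/\delta)^{(n-1)/2})$ classes of width $e^{\delta/2}$. Iterating this until $e^{2\delta}<1+\eps$ and summing a geometric series proves (a).

Let $K$ be the closed convex hull of the union of the class. Each member $L$ satisfies $L\subseteq K\subseteq e^\delta L$. Apply (A) to $K$ with parameter $\delta/4$, and put $\mu=e^{-2\delta}$ and $\beta=1-(1-\mu)/32$. Cover each $\beta(y_i+Q_i)$ by $C^n$ translates of $\frac\mu{32}Q_i$. Let $\Lambda$ be the set of all their centres, so that $|\Lambda|\le(C/\delta)^{(n-1)/2}$.

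Let $f$ be a linear functional whose maximum over $L$ is $1$, attained at $z\in y_i+Q_i$. Then $\mu(z+Q_i)\subseteq\mu e^\delta K\subseteq L$, so $\beta z+\frac\mu{32}Q_i\subseteq L$ by convexity. This set contains a point $w\in\Lambda$, and it also contains $2\beta z-w$. Therefore
\[f(w)\ge2\beta-1\ge1-\delta/8\ge e^{-\delta/2}.\]
Thus $L\subseteq e^{\delta/2}\conv(L\cap\Lambda)$, and classifying the members by $L\cap\Lambda$ proves the claim.
\end{proof}

\begin{remark}
For $\eps\le1$, the number of points in the embedding statement is also optimal up to the constant. Put $\Delta=\log(1+\eps)$. The proof above splits $\BM_n$ into $F\le\exp((C/\eps)^{(n-1)/2})$ sets of diameter less than $\Delta/4$. There are $2^{k(k-1)/2}$ metrics on $[k]$ with distances in $\{\Delta/2,\Delta\}$, and an embedded one is determined by the sets containing its points. If they all embed, then $k\le1+2\log_2F$.
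\end{remark}

We turn to (c). From now on $n$ is large, $u=n^{1/100}$ and $1<r=\sqrt d\le u$. Let $N$ be the largest size of a system of vectors $x_j,f_j\in\R^n$ with
\[\ip{f_j}{x_j}=1,\qquad|\ip{f_i}{x_j}|\le\frac1{8r}\quad(i\ne j).\]
For any such system there is a symmetric convex body $K$ with $x_j\in K$ and $f_j\in K^\circ$ for all $j$. A volume comparison in $K$ shows that $N$ is finite. We compare both sides of (c) with $N$. The first comparison is the usual fractional covering argument.

\begin{lemma}\label{tocode}
We have $\log\sep(n,1000d)\le n^4N$.
\end{lemma}

\begin{proof}
Let $\tau=16r$ and $K\in\mathcal K$. Take a $1/(2\tau)$-net $F$ of the boundary of $K^\circ$, in the norm of $K^\circ$, with $|F|\le(5\tau)^n$. For each $f\in F$ choose $x_f\in K$ with $\ip f{x_f}=1$. Say that $x$ \emph{hits} $f$ if $|\ip fx|>2/\tau$. By the minimax theorem there are $p>0$ and two distributions with the following properties. Under the first, a random $x_f$ hits each given element of $F$ with probability at least $p$. Under the second, a random element of $F$ is hit by each given $x_f$ with probability at most $p$.

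Draw $t=\lfloor1/(2p)\rfloor$ functionals independently from the second distribution. The expected number of ordered pairs $i\ne j$ for which $x_{f_j}$ hits $f_i$ is at most $t/2$. Deleting one index from each such pair shows that $N\ge t/2$, so $1/p\le6N$.

It follows that $n^2N$ independent points from the first distribution hit all of $F$ with positive probability. Their absolutely convex hull $P$ then has support function at least $1/\tau$ on the boundary of $K^\circ$, so $K\subseteq\tau P$. Apply Lemma \ref{round}, noting that $(5\tau/3)^2<1000d$.
\end{proof}

The next lemma is a variant of the results on spaces with few operators \cite{gluskin2,szarek}.

\begin{lemma}\label{few}
There is a set $G\subseteq2\B$ of $n^2$ vectors with the following property. If $\|T\|\le16u^9$ and $Tg\in u\aco G+u^{-4}\B$ for all $g\in G$, then $\|T-\lambda I\|_{HS}\le10u^{-4}\sqrt n$, where $\lambda=\frac1n\operatorname{tr}T$.
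\end{lemma}

\begin{proof}
Put $\xi=u^{-4}$ and $s=\lceil4u^{10}\rceil$. Let $G$ consist of $n^2$ independent $N(0,I/n)$ vectors $g_j$. With probability tending to $1$ they lie in $2\B$. Call $T$ \emph{bad} if $\|T\|\le16u^9$ and the conclusion fails. Then $\|T-aI\|_{HS}>10\xi\sqrt n$ for every real $a$. The bad operators have a $(\xi/2)$-net in the operator norm consisting of at most $n^{n^2}$ bad operators.

Suppose that a bad operator satisfies the hypothesis. By (M), some $T$ in the net maps each $g_j$ to within $3\xi$ of an $s$-average of $uG$. By (G), there is a set $J$ of at least $n^2/(2s+1)$ indices such that the average for $j\in J$ uses no other index from $J$.

Fix $T$ and $J$, and condition on $g_i$ for $i\notin J$. For $j\in J$ we must have $\|(T-aI)g_j-z\|\le3\xi$ for one of at most $(2n^2)^s$ fixed pairs $(a,z)$ with $|a|\le u$. As a function of $g_j$, this norm is $17u^9$-Lipschitz and has second moment greater than $100\xi^2$. Its variance is $O(u^{18}/n)=o(\xi^2)$, so its mean is at least $9\xi$. By Gaussian concentration, it is at most $3\xi$ with probability at most $\exp(-n/u^{27})$.

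Hence all $j\in J$ satisfy the requirement with probability at most $\exp(-n^3/u^{38})$. The sum of this bound over at most $n^{n^2}2^{n^2}$ choices of $T$ and $J$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(c)]
We show that
\begin{equation}\label{fromcode}
\log\eq(n,d)\ge Ne^{-Cn/u}.
\end{equation}
This suffices, by Lemma \ref{tocode} and the bound $\log\log\eq(n,d)\ge c'n/d\ge c'n^{1/200}\cdot n/u$ from Theorem \ref{main}. In proving \eqref{fromcode} we may assume $N\ge e^{C_0n/u}$, with $C_0$ as large as we wish.

\emph{Step 1: a well distributed system.} By (P), after a change of coordinates and at the cost of a factor $e^{Cn/u}$ in the size of the system, all $x_j$ lie in one ball of radius $u$ and all $f_j$ lie in another. Put $H=n/u^3$. Choose $y\in\R^n$ and $\rho\ge0$ maximizing
\[e^{-H\rho^2}\,|\{j:\|f_j-y\|\le\rho\}|,\]
and keep only the indices counted here. This costs at most a factor $e^{Hu^2}=e^{n/u}$. For a unit vector $v$ and $t\ge0$, the remaining $f_j$ with $\ip{f_j-y}v\ge t$ satisfy $\|f_j-y-tv\|^2\le\rho^2-t^2$. By maximality, their proportion is at most $e^{-Ht^2}$.

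Group the remaining indices into disjoint pairs $\{a,b\}$, omitting at most one. Replace each pair by the vectors $x_a-x_b$ and $(f_a-f_b)/\ip{f_a-f_b}{x_a-x_b}$. The denominators are at least $1$. The new system, again denoted by $x_j,f_j$, satisfies
\[\|x_j\|,\|f_j\|\le2u,\qquad\ip{f_j}{x_j}=1,\qquad|\ip{f_i}{x_j}|\le\frac1{2r}\quad(i\ne j).\]
For a unit vector $v$, the proportion of $j$ with $|\ip{f_j}v|\ge t$ is at most $6e^{-Ht^2/4}$.

Take $G$ from Lemma \ref{few} and put $R=2u^7$. Discard the indices $j$ with $|\ip{f_j}{Rg}|>1/2$ for some $g\in G$. By the last estimate these form a proportion $o(1)$. We are left with $m\ge Ne^{-Cn/u}\ge n^3$ indices, and
\begin{equation}\label{tail}
|\{j\in[m]:|\ip{f_j}v|\ge t\}|\le12me^{-Ht^2/4}\qquad(\|v\|=1,\ t\ge0).
\end{equation}
Integrating \eqref{tail} gives, for every operator $A$,
\begin{equation}\label{moment}
\frac1m\sum_j\|A^Tf_j\|^2\le\frac{48}H\|A\|_{HS}^2.
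\end{equation}

\emph{Step 2: the bodies.} For an operator $T$ let $\Lambda(T)=\{j:|\ip{f_j}{Tx_j}|\ge1\}$. These sets are determined by affine hyperplanes in $\R^{n^2}$, and by the Sauer--Shelah lemma there are at most $(m+1)^{2n^2}\le e^{m/100}$ of them. For fixed $\Lambda$ and independent uniformly random $X,Y\subseteq[m]$, the quantity
\begin{equation}\label{errors}
|(X\setminus Y)\cap\Lambda|+|(Y\setminus X)\setminus\Lambda|
\end{equation}
is binomial with parameters $m$ and $1/4$. It is at most $m/8$ with probability at most $e^{-m/32}$. So there is a family of at least $e^{m/100}$ subsets of $[m]$ in which \eqref{errors} exceeds $m/8$ for all distinct members $X,Y$ and all $\Lambda=\Lambda(T)$. Taking $T=I$ gives $|X\setminus Y|>m/8$. For each member $X$ put
\[K_X=\aco\Big(\tfrac1{4u}\B\cup RG\cup\{x_j:j\in[m]\}\cup\{rx_j:j\in X\}\Big).\]
Every generator $w$ other than $x_j$ and $rx_j$ satisfies $|\ip{f_j}w|\le1/2$. Also $K_X\subseteq rK_Y$, so all the distances are at most $d$.

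\emph{Step 3: the distances.} Suppose that $d_{BM}(K_X,K_Y)<d$ for distinct members $X,Y$. After scaling, some $T$ has both $\|T\|_{K_X\to K_Y}<r$ and $\|T^{-1}\|_{K_Y\to K_X}<r$. The generators outside $RG$ have norm at most $2u^2$. Hence $\|T\|\le r\cdot2R\cdot4u\le16u^9$, and $Tg\in u\aco G+u^{-4}\B$ for $g\in G$. By Lemma \ref{few}, $T=\lambda I+A$ with $\|A\|_{HS}\le10u^{-4}\sqrt n$ and $\|A\|\le32u^9$.

Call $j$ \emph{typical} if $|\ip{f_j}{Aw}|\le1/10$ for all generators $w$ of $K_X$. By \eqref{moment}, the mean of $\|A^Tf_j\|^2$ is $O(u^{-5})$. So $\|A^Tf_j\|\le1/(20u^2)$ for all but $o(m)$ indices, which handles the generators outside $RG$. The $n^2$ vectors $ARg$ have norm at most $128u^{16}$, and \eqref{tail} handles these for all but $o(m)$ indices. Thus at most $m/8$ indices are not typical.

If $j\in X\setminus Y$, then $f_j\in K_Y^\circ$ and $\|Tx_j\|_{K_Y}<1$, so $j\notin\Lambda(T)$. Some such $j$ is typical, and therefore $|\lambda|<1.1$.

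Now let $j\in Y\setminus X$ be typical. Each generator $w\ne x_j$ of $K_X$ satisfies
\[|\ip{f_j}{Tw}|\le|\lambda|/2+1/10<1.\]
On the other hand, $x_j\in T(K_X)$ and $\ip{f_j}{x_j}=1$. The only possibility is $|\ip{f_j}{Tx_j}|\ge1$, that is, $j\in\Lambda(T)$. So \eqref{errors} is at most $m/8$ for $\Lambda=\Lambda(T)$, a contradiction. The bodies $K_X$ are therefore $d$-equilateral, which proves \eqref{fromcode}.
\end{proof}

\section{Concluding remarks}

Allowing translations does not change the distance between symmetric bodies. So Theorem \ref{main} also holds in the compactum of all convex bodies.

The natural statement that we have not proved in full is
\[\log\log\sep(n,Cd)\le C\log\log\eq(n,d)\qquad\text{for all }2\le d\le cn.\]
It holds for $d\le n^{1/200}$ by Theorem \ref{opt}(c), and for $d$ of order $n$ by \eqref{gap}. In between, our bounds leave a factor $\log d$.

For $d\le n^{1/200}$, Lemma \ref{tocode} and \eqref{fromcode} reduce the order of both sides to a question about matrices. How large can a matrix of rank $n$ be if it has unit diagonal and off-diagonal entries of modulus at most $1/r$? The bounds in \cite{alon} place the logarithm of this size between the orders $n/r^2$ and $(n/r^2)\log r$. In this range, removing the factor $\log d$ from \eqref{gap} amounts to settling that question.

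\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem{afm} S. Arya, G. D. da Fonseca and D. M. Mount, \emph{Economical convex coverings and applications}, SIAM J. Comput. \textbf{53} (2024), 1002--1038.

\bibitem{barvinok} A. Barvinok, \emph{Thrifty approximations of convex bodies by polytopes}, Int. Math. Res. Not. (2014), 4341--4356.

\bibitem{bronstein} E. M. Bronstein, \emph{$\eps$-entropy of affine-equivalent convex bodies and Minkowski's compactum} (Russian), Optimizatsiya \textbf{22} (1978), 5--11.

\bibitem{gluskin} E. D. Gluskin, \emph{The diameter of the Minkowski compactum is roughly equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.

\bibitem{gluskin2} E. D. Gluskin, \emph{Finite-dimensional analogues of spaces without a basis} (Russian), Dokl. Akad. Nauk SSSR \textbf{261} (1981), 1046--1050.

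\bibitem{gk} F. Grundbacher and T. Kobos, \emph{Exact Banach--Mazur distances of certain $\ell_p$-sums and cones}, arXiv:2603.18268.

\bibitem{ks} T. Kobos and K. Swanepoel, \emph{Equilateral dimension of the planar Banach--Mazur compactum}, Proc. Amer. Math. Soc. \textbf{153} (2025), 4423--4436.

\bibitem{mt} P. Mankiewicz and N. Tomczak-Jaegermann, \emph{Quotients of finite-dimensional Banach spaces; random phenomena}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1201--1246.

\bibitem{maurey} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Exp. V.

\bibitem{pisierbook} G. Pisier, \emph{The Volume of Convex Bodies and Banach Space Geometry}, Cambridge University Press, 1989.

\bibitem{pisier} G. Pisier, \emph{On the metric entropy of the Banach--Mazur compactum}, Mathematika \textbf{61} (2015), 179--198.

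\bibitem{szarek} S. J. Szarek, \emph{The finite dimensional basis problem with an appendix on nets of Grassmann manifolds}, Acta Math. \textbf{151} (1983), 153--179.

\end{thebibliography}

\end{document}
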